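\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{ex}{Example}
\newtheorem{rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}
\title{\bf Feynman integrals in the Euclidean region span\\ all real periods up to powers of $\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Bogner and Weinzierl, building on work of Belkale and Brosnan, showed that the Laurent coefficients of Feynman integrals at rational points of the Euclidean region are periods. We prove the converse. Multiplied by a suitable power of $\pi$, every real period is a rational linear combination of {\it convergent} scalar integrals of a single massless trivalent graph, at a point of the Euclidean region where all invariants are integers. It is also a rational linear combination of Laurent coefficients of integrals of the same graph in $4-2\e$ dimensions. Both statements come from an identity of functions which expresses Euler--Mellin integrals of arbitrary polynomials in terms of Feynman integrals.

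\section*{Introduction}
A regularised multiple integral provides a list of numbers, the coefficients of its Laurent expansion, and one would like to know which numbers these are. In \cite{P}, Paycha continues meromorphically and renormalises the integrals
$$\int_{\R^{DL}}(\sigma_1\otimes\cdots\otimes\sigma_I)\circ B$$
of radial symbols $\sigma_i$ on $\R^D$ subject to linear constraints $B$. Her introduction ends with four questions. The second is about affine constraints, that is, external momenta. The fourth is about the motivic nature of the Laurent coefficients, and points to the work of Bogner and Weinzierl \cite{BW}.

We consider the case that motivates these questions, in which the $\sigma_i$ are powers of scalar propagators and the affine constraints express conservation of momentum in a graph $G$. Gaussian integration turns the integral into the parametric integral
$$I_G(\nu,D)=\int_{\R_+^E}\delta\Big(1-\sum_e\alpha_e\Big)\,\frac{\cU^{\,\omega-D/2}}{\cF^{\,\omega}}\,\prod_e\alpha_e^{\nu_e-1}d\alpha_e,\qquad \omega=\sum_e\nu_e-\frac{LD}{2},$$
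where $\cU$ and $\cF$ are the Symanzik polynomials. The theorem of \cite{BW}, which extends one of Belkale and Brosnan \cite{BB2}, is an upper bound. At a rational point of the Euclidean region, every Laurent coefficient of $I_G$ at an even dimension is a period in the sense of Kontsevich and Zagier \cite{KZ}. We show that, up to powers of $\pi$, this bound is attained.
\begin{enumerate}
\item For every real period $\varpi$ there are an integer $h\geq0$, a massless trivalent graph $G$, an integer point of its Euclidean region and an even dimension $D$ such that
$$\pi^h\,\varpi=\sum_i r_i\,I_G(\nu^{(i)},D),\qquad r_i\in\Q,$$
where the indices are positive integers and every integral converges (Theorem \ref{thm:periods}).
\item The same number is a rational linear combination of Laurent coefficients at $\e=0$ of integrals $I_G(\nu,4-2\e)$ with positive integer indices (Theorem \ref{thm:four}).
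\item For any finite set of exponents generating the lattice, the convergent Euler--Mellin integrals
$$\int_{\R_+^d}\frac{x^u}{\big(\sum_\lambda c_\lambda x^{a_\lambda}\big)^k}\,\frac{dx}{x}$$
with integer parameters are, {\it as functions of the coefficients $c_\lambda>0$} and up to a power of $\pi$, linear combinations with polynomial coefficients of convergent integrals of one graph. The $c_\lambda$ appear as Mandelstam invariants (Theorem \ref{thm:EM}).
\end{enumerate}
For example, the first statement applies to $2^{1/3}$, to $\Gamma(1/3)^3$, to the logarithm of any positive algebraic number, and to the real and imaginary parts of the periods of any variety over $\overline\Q$. It involves only integrals of positive functions over the simplex: no cut, residue, monodromy or Galois conjugate of a Feynman integral is taken.

\medskip
The best known universality statement for Feynman graphs is due to Belkale and Brosnan \cite{BB1}, who proved that graph hypersurfaces generate a localisation of the Grothendieck ring of varieties. It concerns the classes of the hypersurfaces and gives no information on integrals over the simplex. Particular geometries have been found in particular graphs, such as K3 surfaces \cite{BrS} and hyperelliptic curves \cite{DHV}. On the side of numbers, Portner \cite{Po} recently showed that every single-valued multiple zeta value is a linear combination of periods of graphs without kinematics. In the opposite direction, Brown \cite{Br} proved that, with a bounded number of masses and momenta in generic position, the motivic Feynman periods of bounded weight form a finite-dimensional space. There is no conflict with our results, in which the number of legs grows with the period and the kinematics are special. Finally, Feynman integrals are known to be special Euler--Mellin integrals \cite{LP,dlC,K}, and the third statement above goes the other way. We know of no earlier converse to this inclusion or to the theorem of \cite{BW}.

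\medskip
The paper is in two parts. Part 1 collects the analytic tools. Section 1 fixes the conventions. In Section 2 we prove two identities. One says that the integral attached to a face of a Newton polytope is a positive combination of integrals attached to the whole polytope; this is the integration by parts of Nilsson and Passare \cite{NP,BFP}, read backwards (see \cite{MPS,AHM} for its uses in physics). The other is Liouville's form \cite{Li} of the multiplication formula of Gauss. It replaces each monomial by $N$ monomials, and it is the main source of powers of $\pi$. In Section 3 we write periods as Euler--Mellin integrals with positive coefficients, starting from Ayoub's presentation of the ring of periods \cite{A}.

Part 2 contains the main construction. The obstacle is that $\cU+\cF$ has degree at most one in each variable of a massless graph, and that its monomials are dictated by spanning forests. In Section 4 we apply the multiplication formula twice. The first application moves the exponents of an arbitrary polynomial to vertices of a cube. The second turns the monomials into a system of unique shortest paths in a layered graph, and these paths form a face of the Newton polytope of $\cU+\cF$. The layered graph is a cyclic variant of the alternation product of Hesse \cite{He} (see \cite{LVWX}), and the overall plan recalls the theorem of Billera and Sarangarajan \cite{BiS} on faces of travelling salesman polytopes. What has to be added is exact control of the linear relations among the paths, and of the integrality of the indices. Section 5 draws the consequences for periods, and Section 6 lowers the dimension to four.

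\medskip
As in \cite{BW}, the Euclidean region is defined by sign conditions on the invariants, with no condition on their Gram determinants. Our graphs have many light-like legs and many vanishing invariants. Their momenta can be realised in $\C^D$, for the dimension $D$ of Theorem \ref{thm:periods}, but not in real Euclidean space and not in $\C^4$. The following questions therefore remain open.
\begin{enumerate}
\item Do the results hold with real Euclidean momenta, or with momenta spanning only four dimensions?
\item Do they hold for planar graphs, or with all invariants non-zero?
\item What is the least loop number needed for a given period? Our graphs are very large.
\end{enumerate}

\section*{Table of contents}
\noindent{\bf Part 1: Integrals attached to configurations of points}\\
1. Feynman integrals in parametric form\\
2. Exponential integrals over linear subspaces\\
3. Periods in terms of polynomials with positive coefficients\\[1mm]
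{\bf Part 2: Realisation by Feynman graphs}\\
4. Euler--Mellin integrals as Feynman integrals\\
5. Periods as convergent Feynman integrals\\
6. Laurent coefficients in dimension four\\[1mm]
{\bf Appendix: Proof of Proposition \ref{prop:cube}}

\section*{Part 1: Integrals attached to configurations of points}
Throughout, $\R_+=(0,\infty)$, $\N=\{1,2,\dots\}$, and $|\sigma|$ is the sum of the entries of a vector $\sigma$. Integrals of positive functions may take the value $+\infty$, and we use Tonelli's theorem without comment.

\section{Feynman integrals in parametric form}
Let $G$ be a connected graph with vertex set $V$, edge set $E$ and $L\geq1$ loops. Its kinematic data are the squared masses $m_e^2$ and the scalar products of the incoming momenta $p_v$, $v\in V$, which satisfy $\sum_vp_v=0$. A vertex with $p_v\neq 0$ carries a leg. For $X\subset V$ we put
$$s_X=\Big(\sum_{v\in X}p_v\Big)^2=s_{V\setminus X}.$$
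We use Euclidean signs, so the invariants of \cite{BW} are the $-s_X$. The Symanzik polynomials are
$$\cU=\sum_{\Phi\ {\rm spanning\ tree}}\ \prod_{e\notin\Phi}\alpha_e,\qquad
\cF=\sum_{\Phi\ {\rm spanning\ 2\mbox{-}forest}}s_{X(\Phi)}\prod_{e\notin\Phi}\alpha_e\ +\ \cU\sum_em_e^2\alpha_e,$$
where $X(\Phi)$ is the vertex set of either component of $\Phi$. They are homogeneous of degrees $L$ and $L+1$.

\begin{defn}
The kinematic data lie in the {\rm Euclidean region} if all $s_X$ and $m_e^2$ are non-negative and $\cF\neq0$. They are {\rm rational} (resp.\ {\rm integer}) if all $s_X$ and $m_e^2$ are. For such data and $\nu\in\N^E$, the Feynman integral $I_G(\nu,D)$ is the integral displayed in the introduction.
\end{defn}
This is the normalisation of \cite[(22)]{BW}. For real momenta, the corresponding integral over the loop momenta is $\pi^{LD/2}\,\Gamma(\omega)\,I_G(\nu,D)/\prod_e\Gamma(\nu_e)$ whenever it converges.

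\begin{defn}
The {\rm Euler--Mellin integral} of a non-zero Laurent polynomial $Q$ in $d$ variables with non-negative coefficients is
$$M_Q(u,k)=\int_{\R_+^d}x^u\,Q(x)^{-k}\,\frac{dx_1}{x_1}\cdots\frac{dx_d}{x_d}.$$
\end{defn}
The next lemma is the representation of Lee and Pomeransky \cite{LP}.

\begin{lem}\label{lem:LP}
Let the kinematics be Euclidean, $\cG=\cU+\cF$, $\nu\in\Z^E$ and $k>0$. Assume that $M_\cG(\nu,k)<\infty$. Then $\nu\in\N^E$, the number $\omega=|\nu|-Lk$ lies in $(0,k)$, the integral $I_G(\nu,2k)$ converges, and
\begin{equation}\label{eq:LP}
M_\cG(\nu,k)=\frac{\Gamma(\omega)\,\Gamma(k-\omega)}{\Gamma(k)}\ I_G(\nu,2k).
\end{equation}
\end{lem}
\pf The polynomial $\cG$ is bounded on $(0,1]^E$, so convergence forces $\nu_e>0$ for all $e$. Write $\alpha=\rho\beta$ with $|\beta|=1$. The integral over $\rho$ is
$$\int_0^\infty\rho^{\omega-1}\big(\cU(\beta)+\rho\,\cF(\beta)\big)^{-k}d\rho .$$
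It is finite only if $0<\omega<k$, and then equals $\cU^{\omega-k}\cF^{-\omega}\,\Gamma(\omega)\Gamma(k-\omega)/\Gamma(k)$.\epf

\section{Exponential integrals over linear subspaces}
An Euler--Mellin integral depends on the exponents of $Q$ only through the affine relations between them. We use a notation which makes this visible.

\begin{defn}
Let $\Lambda$ be a finite set, and let $W\subset\R^\Lambda$ be a subspace which is spanned by rational vectors and contains $\one=(1,\dots,1)$. For $\sigma\in\R^\Lambda$ and $c\in\R_+^\Lambda$ we set
$$J_W(\sigma,c)=\int_W\exp\Big(\sum_{\lambda\in\Lambda}\big(\sigma_\lambda w_\lambda-c_\lambda e^{w_\lambda}\big)\Big)\,dw,$$
where $dw$ gives covolume one to the lattice $W\cap\Z^\Lambda$.
\end{defn}
We write $X\doteq Y$ if $X=rY$ for a positive rational number $r$ which does not depend on $c$. A rational linear change of coordinates changes $dw$ by such a factor. Translating $w$ by a multiple of $\one$ gives
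\begin{equation}\label{eq:scale}
J_W(\sigma,tc)=t^{-|\sigma|}J_W(\sigma,c)\qquad(t>0).
\end{equation}

Let $A=(a_\lambda)_{\lambda\in\Lambda}$ be a family of points of $\Z^d$. We denote by
$$W_A=\{(r+a_\lambda\cdot\xi)_{\lambda\in\Lambda}\ :\ r\in\R,\ \xi\in\R^d\}$$
the space of affine functions restricted to $A$, and put $Q_c=\sum_\lambda c_\lambda x^{a_\lambda}$. We call $\sigma\in\R^\Lambda$ {\it integral} if the vector
$$(k,u)=\sum_\lambda\sigma_\lambda\,(1,a_\lambda)$$
lies in $\Z^{1+d}$. The entries of an integral $\sigma$ need not be integers.

\begin{lem}\label{lem:JM}
If $A$ affinely spans $\R^d$, $\sigma$ is integral and $k\geq1$, then $J_{W_A}(\sigma,c)\doteq M_{Q_c}(u,k)$.
\end{lem}
\pf The pair $(r,\xi)$ is a system of rational coordinates on $W_A$. With $x_i=e^{\xi_i}$ the integrand is $x^u\exp(kr-e^rQ_c(x))$, whose integral over $r$ is $\Gamma(k)\,x^uQ_c(x)^{-k}$.\epf

\subsection{Faces}
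A {\it face} of a finite set $A\subset\Z^d$ is its intersection with a non-empty face of its convex hull.

\begin{lem}\label{lem:face}
Let $A'$ be a face of $A$ of codimension $f$. There are finitely many $\tau\in(\N\cup\{0\})^A$ with $|\tau|=f$, and positive rational numbers $r_\tau$, such that for all $c\in\R_+^A$ and all $\sigma\in\R^{A'}$, extended to $A$ by zero,
$$J_{W_{A'}}(\sigma,c|_{A'})=\sum_\tau r_\tau\,c^\tau\,J_{W_A}(\sigma+\tau,c).$$
\end{lem}
\pf By induction along a flag of faces we may assume that $f=1$. Choose a rational $\eta\in W_A$ which vanishes on $A'$ and is positive on $A\setminus A'$. It spans the kernel of the restriction map from $W_A$ onto $W_{A'}$. Let $\varphi$ be the integrand of $J_{W_A}(\sigma,c)$, and fix $w\in W_A$. The function $t\mapsto\varphi(w+t\eta)$ tends to $0$ as $t\to+\infty$. As $t\to-\infty$ it tends to the value at $w|_{A'}$ of the integrand of $J_{W_{A'}}(\sigma,c|_{A'})$. This value is therefore
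$$-\int_\R\frac{d}{dt}\varphi(w+t\eta)\,dt=\sum_{a\in A\setminus A'}\eta_a\,c_a\int_\R e^{w_a+t\eta_a}\,\varphi(w+t\eta)\,dt .$$
Now integrate $w$ over a rational complement of $\R\eta$ in $W_A$. The term indexed by $a$ gives a positive rational multiple of $c_aJ_{W_A}(\sigma+\tau,c)$, where $\tau$ is the basis vector attached to $a$.\epf

Since all terms are positive, those on the right are finite as soon as the left-hand side is.

\subsection{The multiplication formula}
\begin{defn}
For $N\in\N$ and $W\subset\R^\Lambda$ as above, we set
$$W^{(N)}=\Big\{w\in\R^{\Lambda\times\Z/N}\ :\ \Big(\sum_{x\in\Z/N}w_{\lambda,x}\Big)_{\lambda\in\Lambda}\in W\Big\}.$$
A {\rm lift} of $\sigma\in\R^\Lambda$ is a vector $\tilde\sigma\in\R^{\Lambda\times\Z/N}$ such that, for each $\lambda$, the numbers $\tilde\sigma_{\lambda,x}$ are the numbers $(\sigma_\lambda+l)/N$, $0\leq l<N$, in some order.
\end{defn}
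We keep the letter $c$ for the vector with entries $c_{\lambda,x}=c_\lambda$, and we do likewise whenever $\Lambda$ is replaced by its product with a finite set.

\begin{lem}\label{lem:gauss}
Let $N$ be odd, let $N^{\#\Lambda}$ be a square, and put $h=\#\Lambda\cdot(N-1)/2$. If $|\sigma|\in\Z$, then every lift satisfies $|\tilde\sigma|=|\sigma|+h$ and
$$\pi^h\,J_W(\sigma,c)\doteq\Big(\prod_\lambda c_\lambda\Big)^{(N-1)/2}\,J_{W^{(N)}}(\tilde\sigma,c).$$
\end{lem}
\pf The formula for $|\tilde\sigma|$ is immediate. We first recall Liouville's integral \cite{Li}. For real numbers $\sigma$, $w$ and $c>0$,
\begin{multline}\label{eq:liouville}
\int_{y_0+\cdots+y_{N-1}=0}\exp\Big(\sum_{l=0}^{N-1}\Big[\frac{\sigma+l}{N}(w+y_l)-\frac cN\,e^{w+y_l}\Big]\Big)\,dy_1\cdots dy_{N-1}\\
=(2\pi)^{\frac{N-1}2}\,N^{\frac N2-1}\,c^{-\frac{N-1}2}\,\exp(\sigma w-ce^w).
\end{multline}
Both sides depend on $\sigma$ only through the factor $e^{\sigma w}$, so we may assume that $\sigma>0$. They are then continuous integrable functions of $w$, and it suffices to compare their integrals against $e^{zw}dw$ for $z\in i\R$. In the variables $w_l=w+y_l$, whose Jacobian is $N$, the left-hand side gives
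$$\frac1N\prod_{l=0}^{N-1}\Gamma\Big(\frac{\sigma+z+l}N\Big)\Big(\frac cN\Big)^{-\frac{\sigma+z+l}{N}}=(2\pi)^{\frac{N-1}2}\,N^{\frac N2-1}\,c^{-\frac{N-1}2}\ \Gamma(\sigma+z)\,c^{-\sigma-z}$$
by the multiplication formula of Gauss. The right-hand side gives the same. This proves (\ref{eq:liouville}).

Every element of $W^{(N)}$ is uniquely of the form $w_{\lambda,x}=w_\lambda+y_{\lambda,x}$ with $w\in W$ and $\sum_xy_{\lambda,x}=0$. Apply (\ref{eq:liouville}) for each $\lambda$ to compute $J_{W^{(N)}}(\tilde\sigma,c/N)$. The resulting power of $N$ is rational by assumption. Since $|\tilde\sigma|\in\Z$, equation (\ref{eq:scale}) allows us to replace $c/N$ by $c$.\epf

\begin{ex}
For $N=2$, equation (\ref{eq:liouville}) is the classical integral
$$\int_0^\infty t^{-1/2}e^{-at-b/t}\,dt=\sqrt{\pi/a}\ e^{-2\sqrt{ab}}.$$
It trades the monomial $\sqrt{ab}$ for two monomials, one involving $a$ and the other $b$. This is how high powers of a variable will be broken up.
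\end{ex}

\section{Periods in terms of polynomials with positive coefficients}
A {\it real period} is the value of an absolutely convergent integral of a rational function with rational coefficients over a subset of $\R^d$ defined by polynomial inequalities with rational coefficients \cite{KZ}. We denote the ring of real periods by $\mathcal P$.

\begin{prop}\label{prop:cube}
For every $\varpi\in\mathcal P$ there are integers $h\geq0$, $d\geq1$ and polynomials $P_0,Q_0\in\Q[x_1,\dots,x_d]$, with $Q_0>0$ on $[0,1]^d$, such that
$$\pi^h\varpi=\int_{[0,1]^d}\frac{P_0}{Q_0}\,dx .$$
\end{prop}
This follows from a theorem of Ayoub by standard arguments, which we give in the Appendix. The next statement is the positivity argument of Bernstein and P\'olya \cite{Pol}.

\begin{prop}\label{prop:polya}
Let $P_0,Q_0\in\R[x_1,\dots,x_d]$ with $Q_0>0$ on $[0,1]^d$. For every large integer $n$, the polynomial
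$$Q(y)=Q_0\Big(\frac{y_1}{1+y_1},\dots,\frac{y_d}{1+y_d}\Big)\prod_{i=1}^d(1+y_i)^n$$
has a positive coefficient at each exponent in $\{0,\dots,n\}^d$, and
$$\int_{[0,1]^d}\frac{P_0}{Q_0}\,dx=\sum_{u\in\{1,\dots,n-1\}^d}r_u\,M_Q(u,1)$$
with all $M_Q(u,1)$ finite. The coefficients of $Q$ and the numbers $r_u$ are linear forms over $\Q$ in the coefficients of $Q_0$ and $P_0$ respectively.
\end{prop}
\pf In one variable we have
$$y^j(1+y)^{n-j}=\sum_{a=0}^n\binom na\,\frac{a(a-1)\cdots(a-j+1)}{n(n-1)\cdots(n-j+1)}\ y^a,$$
and the fraction is $(a/n)^j+O(1/n)$ uniformly in $a$. Hence the coefficient of $y^a$ in $Q$ is $\prod_i\binom n{a_i}\cdot\big(Q_0(a/n)+O(1/n)\big)$, which is positive for large $n$.

Substituting $x_i=y_i/(1+y_i)$ turns $P_0\,dx/Q_0$ into $P(y)\,dy/Q(y)$, where $P=P_0(x)\prod_i(1+y_i)^{n-2}$. For large $n$ this is a polynomial of degree at most $n-2$ in each variable, say $\sum_ur_u\,y^{u-\one}$. Each term is integrable because $Q$ is bounded below on $\R_+^d$ by a positive multiple of $\prod_i(1+y_i)^n$.\epf

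\section*{Part 2: Realisation by Feynman graphs}

\section{Euler--Mellin integrals as Feynman integrals}
This section is devoted to the proof of the following theorem. In counting the valency of a vertex we include its leg.

\begin{thm}\label{thm:EM}
Let $(a_\lambda)_{\lambda\in\Lambda}$ be a family of at least three points of $\Z^d$, repetitions being allowed, such that the vectors $(1,a_\lambda)$ generate $\Z^{1+d}$. Put $Q_c=\sum_\lambda c_\lambda x^{a_\lambda}$. There are an integer $h\geq0$, an even integer $D_0\geq 0$ and a trivalent massless graph $G$, with kinematics depending on $c\in\R_+^\Lambda$, which have the following properties.
\begin{enumerate}
\item All legs but one are light-like. For any two of the light-like legs, $2\,p_v\cdot p_w$ is either zero or one of the $c_\lambda$, in a pattern independent of $c$. The kinematics lie in the Euclidean region.
\item The exponents of $\cU+\cF$ affinely span $\R^E$.
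\item For all $u\in\Z^d$ and $k\in\N$ such that $M_{Q_c}(u,k)<\infty$, there are finitely many $\nu^{(i)}\in\N^E$ and polynomials $r_i$ with non-negative rational coefficients such that
$$\pi^h\,M_{Q_c}(u,k)=\sum_ir_i(c)\ I_G\big(\nu^{(i)},D_0+2k\big)\qquad\mbox{for all }c\in\R_+^\Lambda.$$
The integrals on the right converge, and so do the integrals $M_{\cU+\cF}(\nu^{(i)},D_0/2+k)$.
\end{enumerate}
\end{thm}

Let $W$ be the space of affine functions on the family $(a_\lambda)$. Given $(k,u)$, choose $\sigma\in\Z^\Lambda$ with $\sum_\lambda\sigma_\lambda(1,a_\lambda)=(k,u)$. By Lemma \ref{lem:JM},
\begin{equation}\label{eq:start}
M_{Q_c}(u,k)\doteq J_W(\sigma,c).
\end{equation}
We transform the right-hand side in three steps: we pass to a set of vertices of a cube, then to a system of paths, and finally to a face of a Feynman polynomial. The sets and graphs that we construct do not depend on $\sigma$.

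\subsection*{Step 1: Reduction to vertices of a cube}
\begin{prop}\label{prop:binary}
There are an odd number $N$, a set $\Lambda_1\subset\{0,1\}^{m_1}$ and a bijection between $\Lambda_1$ and $\Lambda\times\Z/N$ with the following property. Put $h_1=\#\Lambda\cdot(N-1)/2$. For each $\sigma\in\Z^\Lambda$ there is an integral vector $\sigma_1\in\frac1N\Z^{\Lambda_1}$ with $|\sigma_1|=|\sigma|+h_1$ and
$$\pi^{h_1}J_W(\sigma,c)\doteq\Big(\prod_\lambda c_\lambda\Big)^{(N-1)/2}J_{W_{\Lambda_1}}(\sigma_1,c).$$
\end{prop}
\pf Since $W$ is rational and contains $\one$, it is spanned by finitely many vectors with entries in $\N$. Let $N\geq9$ be an odd square larger than all these entries. Call a subset $S\subset\Lambda\times\Z/N$ {\it admissible} if its indicator vector lies in $W^{(N)}$ and
$$\sum_{(\lambda,x)\in S}x=0\quad\mbox{in }\Z/N.$$
The whole set is admissible because $N$ is odd.

We claim that the indicator vectors of the admissible sets span $W^{(N)}$. Let $f=(f_\lambda(x))$ be orthogonal to all of them. Any set $\{(\lambda,x_\lambda):\lambda\in\Lambda\}$ with $\sum_\lambda x_\lambda=0$ is admissible, so $\sum_\lambda f_\lambda(x_\lambda)=0$ for such a set. Let $\lambda\neq\mu$. As $\Lambda$ has a third element, $x_\lambda$ and $x_\mu$ can be prescribed freely. Comparing the choices $(x+1,x')$ and $(x,x'+1)$, with the other entries unchanged, gives
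$$f_\lambda(x+1)-f_\lambda(x)=f_\mu(x'+1)-f_\mu(x')\qquad\mbox{for all }x,x'.$$
The left-hand side is thus independent of $x$, and its sum over $x$ vanishes. Hence each $f_\lambda$ is a constant.

Now let $w\in\N^\Lambda$ be one of the chosen vectors spanning $W$. For $1\leq j<N$, the sums of the $j$-element subsets of $\{0,\dots,N-1\}$ fill an interval of $j(N-j)+1\geq N$ integers. There is therefore an admissible set with $w_\lambda$ elements above each $\lambda$, and $\sum_\lambda w_\lambda f_\lambda=0$. So $f$ is orthogonal to $W^{(N)}$, which proves the claim.

Let $S_1,\dots,S_{m_1}$ be the admissible sets. Their indicator functions define a map $\Lambda\times\Z/N\to\{0,1\}^{m_1}$. It is injective, because $W^{(N)}$ contains the difference of any two basis vectors above the same $\lambda$ and hence separates points. Let $\Lambda_1$ be its image. By the claim, $W^{(N)}=W_{\Lambda_1}$.

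Take for $\sigma_1$ the lift of $\sigma$ such that $N(\sigma_1)_{\lambda,x}\equiv x$ modulo $N$. Its sum over any admissible set is an integer, which means that $\sigma_1$ is integral. Lemma \ref{lem:gauss} concludes the proof.\epf

We make one more modification, which will be needed to keep the indices integral. Put
$$\Lambda_2=\Lambda_1\times\{0,1\}^3\subset\{0,1\}^m,\qquad m=m_1+3,$$
and for $\lambda=(\lambda',z)\in\Lambda_2$ put $\theta_\lambda=(-1)^{z_1+z_2+z_3}$. A monomial of degree at most two omits one of $z_1,z_2,z_3$. Summing first over that coordinate, we find
\begin{equation}\label{eq:signs}
\sum_{\lambda\in\Lambda_2}\theta_\lambda\,P(\lambda)=0\qquad\mbox{for every polynomial $P$ of degree at most two.}
\end{equation}

\begin{lem}\label{lem:three}
If $|\sigma_1|\geq2$, there is an integral vector $\sigma_2\in\frac1N\Z^{\Lambda_2}$ with $|\sigma_2|=|\sigma_1|$ and $J_{W_{\Lambda_2}}(\sigma_2,c)\doteq J_{W_{\Lambda_1}}(\sigma_1,c)$.
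\end{lem}
\pf Place $\sigma_1$ on $\Lambda_1\times\{0\}$. For one $\lambda'\in\Lambda_1$, subtract $1$ at $(\lambda',0,0,0)$ and add $1$ at $(\lambda',1,1,1)$. The resulting vector $\sigma_2$ is integral. The elements of $W_{\Lambda_2}$ are the functions $w_{\lambda'}+\zeta\cdot z$ with $w\in W_{\Lambda_1}$ and $\zeta\in\R^3$. By (\ref{eq:scale}),
\begin{align*}
J_{W_{\Lambda_2}}(\sigma_2,c)&\doteq\int_{\R^3}e^{\zeta_1+\zeta_2+\zeta_3}\,J_{W_{\Lambda_1}}\Big(\sigma_1,\ c\prod_{i=1}^3(1+e^{\zeta_i})\Big)\,d\zeta\\
&=(|\sigma_1|-1)^{-3}\,J_{W_{\Lambda_1}}(\sigma_1,c).
\end{align*}
\epf

The hypothesis holds in our situation, since $|\sigma_1|=k+h_1$.

\subsection*{Step 2: Reduction to a system of shortest paths}
Let $n=\#\Lambda_2$. This number is even and larger than $N$. Put
$$T=mn,\qquad b_j=(n+1)^{j-1}\quad(1\leq j\leq m),$$
and fix a prime $q>(n+1)^m$. For $1\leq t\leq T$ let $j(t)\in\{1,\dots,m\}$ be congruent to $t$ modulo $m$.

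We define a graph $H$ with vertices $(t,y)$, where $0\leq t\leq T$ and $y\in\Z/q$. We call $t$ the {\it layer} of the vertex. For each $t\geq1$, $y\in\Z/q$ and $\delta\in\{0,1\}$, an edge joins $(t-1,y)$ to $(t,y+\delta\, b_{j(t)})$. The edges between two consecutive layers form one cycle of length $2q$, so $H$ is connected.

To $(\lambda,x)\in\Lambda_2\times\Z/q$ we attach the path $\gamma(\lambda,x)$ which starts at $(0,x)$ and takes $\delta=\lambda_{j(t)}$ at step $t$. Its vertices are
$$\big(t,\ x+\rho_t(\lambda)\big),\qquad\rho_t(\lambda)=\sum_{t'=1}^t\lambda_{j(t')}\,b_{j(t')}.$$
We call these the {\it marked} paths. For a vertex or an edge $g$ of $H$, let $\chi_g\in\R^{\Lambda_2\times\Z/q}$ be the indicator vector of the marked paths through $g$. Let $(t,y)$ be $g$ itself if $g$ is a vertex, and its end in the lower layer if $g$ is an edge. The marked paths through $g$ are then
\begin{equation}\label{eq:through}
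\gamma\big(\lambda,\ y-\rho_t(\lambda)\big)\qquad\mbox{with}\qquad\phi_g(\lambda)=1,
\end{equation}
where $\phi_g$ is one of the affine functions $1$, $\lambda_j$, $1-\lambda_j$. Each of these functions occurs for some $g$.

Finally, let $\sigma_3$ be the lift of $\sigma_2$ to $\Lambda_2\times\Z/q$ determined by
\begin{equation}\label{eq:lift}
q\,(\sigma_3)_{\lambda,x}\equiv\theta_\lambda\,x\quad\mbox{in }\ \Z[1/N]/(q)=\Z/q.
\end{equation}
This makes sense because $q$ does not divide $N$ and $x\mapsto\theta_\lambda x$ is a permutation of $\Z/q$.

\begin{prop}\label{prop:paths}
\begin{enumerate}
\item Each marked path is the only path of length at most $T$ between its two ends. Distinct pairs $(\lambda,x)$ give distinct pairs of ends.
\item The vectors $\chi_g$ span $(W_{\Lambda_2})^{(q)}$.
\item For every $g$, the number $\chi_g\cdot\sigma_3$ is an integer.
\end{enumerate}
\end{prop}
\pf 1. A path of length at most $T$ from layer $0$ to layer $T$ goes up one layer at each step. For each $j$ it makes $n$ steps with $j(t)=j$. Suppose that $n_j$ of them have $\delta=1$. Its total displacement is $\sum_jn_jb_j$, an integer in $[0,q)$ whose digits in base $n+1$ are the $n_j$. So the two ends determine the $n_j$. For the ends of $\gamma(\lambda,x)$ we get $n_j=n\lambda_j\in\{0,n\}$, and this determines both $\lambda$ and every step.

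2. By (\ref{eq:through}), summing $\chi_g$ over $x$ gives $\phi_g\in W_{\Lambda_2}$. Hence $\chi_g\in(W_{\Lambda_2})^{(q)}$. Conversely, let $f=(f_\lambda(x))$ be orthogonal to all $\chi_g$, and put $\beta_\lambda=\sum_j\lambda_jb_j$. Since $\rho_{mi}(\lambda)=i\beta_\lambda$, the vertices of layer $mi$ give
$$\sum_\lambda f_\lambda(y-i\beta_\lambda)=0\qquad(0\leq i\leq n,\ y\in\Z/q).$$
Let $\zeta\neq1$ be a $q$-th root of unity and $\hat f_\lambda(\zeta)=\sum_xf_\lambda(x)\zeta^x$. Multiplying by $\zeta^y$ and summing over $y$, we get
$$\sum_\lambda\hat f_\lambda(\zeta)\,\big(\zeta^{\beta_\lambda}\big)^i=0\qquad(0\leq i\leq n).$$
The $n$ integers $\beta_\lambda$ are distinct and lie in $[0,q)$, and $q$ is prime. So the $\zeta^{\beta_\lambda}$ are distinct, and the Vandermonde determinant gives $\hat f_\lambda(\zeta)=0$. Thus each $f_\lambda$ is a constant. Orthogonality to $\chi_g$ now reads $\sum_\lambda f_\lambda\,\phi_g(\lambda)=0$. As the $\phi_g$ span $W_{\Lambda_2}$, the vector $f$ is orthogonal to $(W_{\Lambda_2})^{(q)}$.

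3. By the definition of a lift, $q\,\chi_g\cdot\sigma_3$ differs by an integer from $\sum_\lambda\phi_g(\lambda)(\sigma_2)_\lambda$. The latter is an integer because $\sigma_2$ is integral. By (\ref{eq:through}) and (\ref{eq:lift}), the integer $q\,\chi_g\cdot\sigma_3$ is congruent modulo $q$ to
$$\sum_{\lambda\in\Lambda_2}\theta_\lambda\,\phi_g(\lambda)\,\big(y-\rho_t(\lambda)\big).$$
Both $\phi_g$ and $\rho_t$ are affine in $\lambda$, so this sum vanishes by (\ref{eq:signs}).\epf

Since $q$ is odd and $n$ is even, Lemma \ref{lem:gauss} applies to $\sigma_3$. Put
$$h=h_1+n(q-1)/2,\qquad W_3=(W_{\Lambda_2})^{(q)}.$$
Combining that lemma with (\ref{eq:start}), Proposition \ref{prop:binary} and Lemma \ref{lem:three}, we obtain
\begin{equation}\label{eq:middle}
\pi^h\,M_{Q_c}(u,k)\doteq c^\mu\,J_{W_3}(\sigma_3,c),\qquad|\sigma_3|=k+h,
\end{equation}
where $c^\mu$ is a monomial with non-negative exponents. From now on we index the coordinates of $W_3$, $\sigma_3$ and $c$ by the marked paths $\gamma$.

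\subsection*{Step 3: The paths as a face of a Feynman polynomial}
Let $G_0$ be the graph obtained from $H$ by adding a vertex $o$ and joining it to each vertex $v$ of $H$ by an edge $e_v$, called a {\it spoke}. All edges are massless. We attach legs to $o$ and to the vertices in layers $0$ and $T$. For vertices $v,w$ of $H$, possibly equal, we prescribe
$$2\,p_v\cdot p_w=\begin{cases}c_\gamma&\mbox{if $v$ and $w$ are the two ends of a marked path $\gamma$,}\\ 0&\mbox{otherwise,}\end{cases}$$
and we put $p_o=-\sum_{v\neq o}p_v$. This is well defined by Proposition \ref{prop:paths}(1). For a set $X$ of vertices not containing $o$,
\begin{equation}\label{eq:sX}
s_X=\sum_{\gamma\ {\rm with\ both\ ends\ in}\ X}c_\gamma\ \geq\ 0.
\end{equation}
Let $A_0$ be the set of exponents of $\cU+\cF$ for this graph. It does not depend on $c\in\R_+^\Lambda$. Write $\epsilon_e$ for the basis vector attached to an edge $e$, and put
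$$a_*=\sum_{e\in H}\epsilon_e,\qquad d_\gamma=\sum_{v\in\gamma}\epsilon_{e_v}-\sum_{e\in\gamma}\epsilon_e .$$

\begin{prop}\label{prop:face}
The set $A'=\{a_*\}\cup\{a_*+d_\gamma:\gamma\mbox{ marked}\}$ is a face of $A_0$. The corresponding part of $\,\cU+\cF$ is
$$\alpha^{a_*}\Big(1+\sum_\gamma c_\gamma\,\alpha^{d_\gamma}\Big).$$
Moreover $W_{A'}=\R\times W_3$, and the vector $\sigma'=(1,\sigma_3)\in\R^{A'}$ is integral.
\end{prop}
\pf Each $a\in A_0$ is the indicator vector of the complement of a spanning forest $\Phi$ with one or two components. Put
$$\eta(a)=\#\{\mbox{edges of $H$ in }\Phi\}-T\cdot\big(\#\{\mbox{components of }\Phi\}-1\big).$$
This is an affine function of $a$: it equals $\sum_{e\in H}(1-a_e)-T(|a|-L)$, where $L$ is the loop number of $G_0$.

If $\Phi$ is a tree, then $\eta(a)\geq0$, with equality only for the tree formed by all the spokes. Its exponent is $a_*$.

Let $\Phi$ have two components, and let $X$ be the vertex set of the component not containing $o$. This component contains no spoke. Since $s_X\neq0$, equation (\ref{eq:sX}) shows that it contains the two ends of a marked path $\gamma$, and hence a path in $H$ joining them. Therefore $\eta(a)\geq0$. By Proposition \ref{prop:paths}(1), equality holds only if the edges of $H$ in $\Phi$ are exactly those of $\gamma$. In that case $\Phi$ consists of $\gamma$ and of the spokes at all vertices not on $\gamma$. Conversely this is a spanning 2-forest. Its exponent is $a_*+d_\gamma$, and its coefficient is $c_\gamma$ because $\gamma$ meets each of the layers $0$ and $T$ only once. This proves the first two assertions.

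An affine function with linear part $\xi$ takes an arbitrary value $r$ at $a_*$, and the value $r+d_\gamma\cdot\xi$ at $a_*+d_\gamma$. Now
$$(d_\gamma\cdot\xi)_\gamma=\sum_{v\in H}\xi_{e_v}\,\chi_v-\sum_{e\in H}\xi_e\,\chi_e ,$$
and by Proposition \ref{prop:paths}(2) this runs through $W_3$. Since $\one\in W_3$, we get $W_{A'}=\R\times W_3$.

Finally, $|\sigma'|=1+k+h$ is an integer, and the entries of $\sum_\gamma(\sigma_3)_\gamma\,d_\gamma$ are the numbers $\pm\chi_g\cdot\sigma_3$. They are integers by Proposition \ref{prop:paths}(3). Hence $\sigma'$ is integral.\epf

\noindent{\bf End of the proof of Theorem \ref{thm:EM}:} We first make the graph trivalent. Let $G$ be obtained from $G_0$ by replacing each vertex by a cycle, which has one vertex for each incident edge or leg. Formula (\ref{eq:sX}) remains valid for sets $X$ not containing the vertex which carries $p_o$. This gives assertion 1.

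Let $A\subset\{0,1\}^E$ be the set of exponents of $\cG=\cU+\cF$ for $G$. Choose one edge on each new cycle. The spanning forests of $G$ which avoid the chosen edges and contain all other new edges correspond bijectively to the spanning forests of $G_0$. The correspondence preserves the number of components and the distribution of the legs among them. The forests in question are singled out by requiring certain entries of $a\in A$ to be $0$ or $1$. So an integer translate of $A_0$ is a face of $A$, with the same coefficients. Consequently the same translate of $A'$, which we still call $A'$, is a face of $A$. The translation changes neither $W_{A'}$ nor the integrality of $\sigma'$.

The graph $G_0$ has no bridge, and so neither has $G$. As its vertices have valency at most three, $G$ is 2-connected. Thus any two edges $e,e'$ lie on a common cycle. Extend this cycle, with $e$ removed, to a spanning tree $\Phi$. Then $\Phi\cup\{e\}\setminus\{e'\}$ is also a spanning tree, so $\epsilon_e-\epsilon_{e'}$ is a difference of two exponents of $\cU$. These exponents therefore affinely span the hyperplane $|a|=L$, where $L$ is now the loop number of $G$. Since $\cF\neq0$ has degree $L+1$, assertion 2 follows.

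Let $g=(g_a)_{a\in A}$ be the vector of coefficients of $\cG$. Each $g_a$ is either $1$ or a sum of some of the $c_\lambda$. Let $f$ be the codimension of $A'$. The first factor of $W_{A'}=\R\times W_3$ contributes $\int_\R\exp(w-e^w)\,dw=1$. Proposition \ref{prop:face} and Lemma \ref{lem:face} thus give
$$J_{W_3}(\sigma_3,c)=J_{W_{A'}}(\sigma',g|_{A'})=\sum_\tau r_\tau\,g^\tau\,J_{W_A}(\sigma'+\tau,g).$$
The left-hand side is finite by (\ref{eq:middle}), hence so is every term on the right. Each $\sigma'+\tau$ is integral, and the sum of its entries is $k'=k+h+1+f$. By Lemmas \ref{lem:JM} and \ref{lem:LP},
$$J_{W_A}(\sigma'+\tau,g)\doteq M_\cG(\nu^\tau,k')\doteq I_G(\nu^\tau,2k'),\qquad\nu^\tau=\sum_{a\in A}(\sigma'_a+\tau_a)\,a\in\N^E,$$
and these integrals converge. The Gamma factor in (\ref{eq:LP}) is rational here, because $\omega$ and $k'$ are integers. Together with (\ref{eq:middle}) this proves assertion 3, with $D_0=2(h+1+f)$.\epf

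\begin{rk}
There are $2q$ light-like legs, and $D_0\geq2h\geq2q$. Every complex symmetric matrix of size $2q$ is the Gram matrix of vectors in $\C^{2q}$. So the prescribed scalar products are those of actual momenta in $\C^D$, where $D=D_0+2k$ is the dimension in which the integrals are taken.
\end{rk}

\section{Periods as convergent Feynman integrals}
\begin{thm}\label{thm:periods}
Let $\varpi$ be a real period. There are an integer $h\geq0$, an even integer $D>0$, a trivalent massless graph $G$ with integer Euclidean kinematics, and finitely many $\nu^{(i)}\in\N^E$ and $r_i\in\Q$ such that
$$\pi^h\varpi=\sum_ir_i\ I_G(\nu^{(i)},D),$$
where all the integrals converge. The kinematics can be chosen so that all legs but one are light-like, with $2\,p_v\cdot p_w\in\{0,1\}$ for any two of the light-like legs.
\end{thm}
\pf By Propositions \ref{prop:cube} and \ref{prop:polya}, the product of $\varpi$ with some power of $\pi$ is a rational linear combination of finite integrals $M_Q(u,1)$. The polynomial $Q$ is the same in all of them, and it has a positive rational coefficient at each point of $\{0,\dots,n\}^d$, where $n\geq2$. After rescaling we may assume that these coefficients are integers. Repeat each exponent as many times as its coefficient. The resulting family satisfies the hypotheses of Theorem \ref{thm:EM}, and $Q=Q_c$ with $c=\one$. The graph and the dimension $D=D_0+2$ given by that theorem do not depend on $u$.\epf

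Thus no numerical parameter is needed: the period is encoded by a graph, a list of pairs of legs and a polynomial numerator. Indeed, over a common denominator the sum in Theorem \ref{thm:periods} is a single convergent integral of the form $\int P(\alpha)\,\cU^{-a}\cF^{-b}$ over the simplex.

Since Theorem \ref{thm:EM} is an identity of functions, the same argument applies to families.

\begin{cor}\label{cor:families}
Let $P_0,Q_0\in\Q[x_1,\dots,x_d,t_1,\dots,t_r]$, and let $t^0\in\R^r$ be such that $Q_0(\cdot\,,t^0)>0$ on $[0,1]^d$. There are $h$, $D$, $\nu^{(i)}$ as in Theorem \ref{thm:periods}, polynomials $r_i\in\Q[t]$, and a trivalent massless graph $G$ whose invariants $s_X$ lie in $\Q[t]$, such that for all real $t$ near $t^0$ the kinematics are Euclidean and
$$\pi^h\int_{[0,1]^d}\frac{P_0(x,t)}{Q_0(x,t)}\,dx=\sum_ir_i(t)\ I_G(\nu^{(i)},D),$$
where all the integrals converge.
\end{cor}
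\pf Apply Proposition \ref{prop:polya} at $t^0$, with $n$ exceeding the degrees of $P_0$ and $Q_0$ by at least two. The coefficients $c_a(t)$ of $Q$ and the $r_u(t)$ lie in $\Q[t]$. The $c_a(t)$ are positive at $t^0$, hence nearby. Now apply Theorem \ref{thm:EM} with $c=c(t)$.\epf

\section{Laurent coefficients in dimension four}
The dimension in Theorem \ref{thm:periods} depends on the period. We now bring it down to four, at the price of allowing poles. Recurrences in the dimension go back to Tarasov \cite{T}, and their relation with twisted de Rham cohomology is studied in \cite{BBKP}. We need a version in which the indices stay positive and dimensional regularisation alone suffices, so we give a proof.

Let $G$ be a graph with rational Euclidean kinematics. Write $\cG=\sum_{a\in A}g_a\alpha^a$, and assume that the convex hull $\Delta$ of $A$ has non-empty interior in $\R^E$. The function $\cG$ is bounded above and below by positive multiples of $\max_{a\in A}\alpha^a$. Passing to logarithmic coordinates, we see that for $k>0$ the integral $M_\cG(\nu,k)$ converges exactly when $\nu$ is an interior point of $k\Delta$. The integrand then decays exponentially.

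Let $C$ be the cone generated by $\Delta$, and let $\cN\subset\N^E$ be the set of its interior lattice points. These are the $\nu$ for which $M_\cG(\nu,k)$ converges for $k$ in some non-empty open interval. For such $\nu$, the function $k\mapsto M_\cG(\nu,k)$ extends meromorphically to $\C$ \cite{NP,BFP}. By (\ref{eq:LP}) so does $D\mapsto I_G(\nu,D)$, and this continuation is the dimensionally regularised integral.

\begin{prop}\label{prop:shift}
For every $\nu\in\cN$ and $j\in\Z$ there are finitely many $\nu^{(i)}\in\cN$ and rational functions $R_i\in\Q(D)$ such that
$$I_G(\nu,D+2j)=\sum_iR_i(D)\,I_G(\nu^{(i)},D).$$
\end{prop}
\pf Write $M=M_\cG$. If $\nu\in\cN$ and $a\in A$, then $\nu+a\in\cN$. Writing $\cG^{-k}=\cG\cdot\cG^{-k-1}$, and integrating by parts, we obtain
\begin{align}
M(\nu,k)&=\sum_ag_a\,M(\nu+a,k+1),\label{eq:rel1}\\
\nu_e\,M(\nu,k)&=k\sum_aa_e\,g_a\,M(\nu+a,k+1).\label{eq:rel2}
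\end{align}
These identities hold on the interval of convergence of $M(\nu,k)$, hence for all $k$.

Let $K=\Q(k)$, and let $\mathcal I$ be the ideal of $K[C\cap\Z^E]$ spanned by the $\alpha^\nu$ with $\nu\in\cN$. By (\ref{eq:rel1}), the rule $\alpha^\nu\cG^{-j}\mapsto M(\nu,k+j)$ defines a $K$-linear map from $\mathcal I[\cG^{-1}]$ to the meromorphic functions of $k$. By (\ref{eq:rel2}) it factors through
$$\mathcal H=\mathcal I[\cG^{-1}]\Big/\sum_e\Big(\alpha_e\partial_e-k\,\frac{\alpha_e\partial_e\cG}{\cG}\Big)\mathcal I[\cG^{-1}].$$

We claim that $\dim_K\mathcal H<\infty$. Let $Y$ be a toric resolution of the affine toric variety ${\rm Spec}\,K[C\cap\Z^E]$, and let $Z=\bigcup_iZ_i$ be its toric boundary, a divisor with simple normal crossings. The bundle $\Omega^1_Y(\log Z)$ is trivial, with basis $d\alpha_e/\alpha_e$. The sheaf $\mathcal O_Y(-Z)$ is the canonical sheaf. Its global sections form $\mathcal I$, and it has no higher cohomology by the toric Grauert--Riemenschneider theorem \cite[\S9.3]{CLS}. Hence $\mathcal H$ is the hypercohomology in degree $\#E$ of the complex
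$$\Big(\Omega_Y^\bullet(\log Z)\otimes\mathcal O_Y(-Z),\ \ d-k\,\frac{d\cG}{\cG}\wedge\Big)$$
on the open set $\{\cG\neq0\}\subset Y$. This complex has the usual finite resolution
$$\Omega^\bullet_Y\to\bigoplus_i\Omega^\bullet_{Z_i}\to\bigoplus_{i<i'}\Omega^\bullet_{Z_i\cap Z_{i'}}\to\cdots,$$
which is compatible with the twisted differential. Each summand is the de Rham complex of an integrable connection on a smooth variety over $K$. Such a complex has finite-dimensional hypercohomology: embed $K$ in $\C$ and use the preservation of holonomicity under direct images \cite[\S3.2]{HTT}. The claim follows.

Let $V_j$ be the $K$-span of the functions $M(\nu,k+j)$ with $\nu\in\cN$. It is finite-dimensional by the claim, and $V_j\subset V_{j+1}$ by (\ref{eq:rel1}). The substitution $k\mapsto k+1$ is a semilinear bijection from $V_j$ onto $V_{j+1}$, so the two spaces have the same dimension. Therefore $V_j=V_0$ for all $j$.

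Finally, for all $\nu$ and $j$, the Gamma factor which relates $M(\nu,k+j)$ to $I_G(\nu,2k+2j)$ in (\ref{eq:LP}) is a non-zero element of $K$ times $\Gamma(-Lk)\,\Gamma((L+1)k)/\Gamma(k)$. Dividing by this common function gives the statement.\epf

\begin{thm}\label{thm:four}
Let $\varpi$ be a real period, and let $h$, $G$ and the kinematics be those constructed in Theorem \ref{thm:periods}. Then $\pi^h\varpi$ is a rational linear combination of Laurent coefficients at $\e=0$ of integrals $I_G(\nu,4-2\e)$. Here $\nu\in\N^E$, and each of these integrals is the continuation in the dimension of an integral which converges on a non-empty open interval of dimensions.
\end{thm}
\pf By assertions 2 and 3 of Theorem \ref{thm:EM}, the graph $G$ satisfies the hypothesis of this section, and the indices $\nu^{(i)}$ of Theorem \ref{thm:periods} are interior points of $\frac D2\Delta$. So they lie in $\cN$, and $I_G(\nu^{(i)},D-2\e)$ is holomorphic at $\e=0$. By Proposition \ref{prop:shift}, this function is a linear combination over $\Q(\e)$ of integrals $I_G(\nu,4-2\e)$ with $\nu\in\cN$. Take the coefficient of $\e^0$.\epf

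\begin{cor}
The following three sets of real numbers have the same span over $\Q[\pi,\pi^{-1}]$:
\begin{enumerate}
\item the real periods;
\item the convergent integrals $I_G(\nu,D)$ with $\nu\in\N^E$, $D$ even, and rational Euclidean kinematics;
\item the Laurent coefficients at $D=4$ of the integrals $I_G(\nu,D)$ with $\nu\in\N^E$ and rational Euclidean kinematics which converge on some non-empty open interval of dimensions.
\end{enumerate}
\end{cor}
\pf The second set lies in $\mathcal P$ by the definition of a period. The elements of the third are real, and they are periods by \cite[Theorem 1]{BW}. Theorems \ref{thm:periods} and \ref{thm:four} give the reverse inclusions.\epf

\section*{Appendix: Proof of Proposition \ref{prop:cube}}
We use the following consequence of Ayoub's presentation of the ring of periods \cite[Proposition 11]{A}; see \cite[Chapter 12]{HM} for the equivalence of the various definitions of a period.
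\begin{quote}
For every period $\varpi$ there are integers $h,n\geq0$ and a function $f$, holomorphic near the closed unit polydisc of $\C^n$ and algebraic over $\Q(z_1,\dots,z_n)$, such that $(2\pi i)^h\varpi=\int_{[0,1]^n}f$.
\end{quote}
We replace $f$ locally by the residue of a rational function. The argument is that of Artin and Mazur (see \cite[\S8.4]{BCR}) and of Denef and Lipshitz \cite{DL}, carried out over $\Q$.

Let $\Omega$ be an open polydisc which contains the closed one and on which $f$ is holomorphic. Let $R$ be the integral closure of $\Q[z,f]$ in its field of fractions. It is a finitely generated $\Q$-algebra. Its elements are holomorphic on $\Omega$, because rings of germs of holomorphic functions are integrally closed. Thus $Y={\rm Spec}\,R$ is a normal variety of dimension $n$, and the projection $Y(\C)\to\C^n$ has a holomorphic section $s$ over $\Omega$.

Fix $x\in[0,1]^n$. By Zariski's theorem on analytic normality, the analytic germ of $Y(\C)$ at $s(x)$ is irreducible. The image of $s$ is an analytic subgerm of the same dimension, so it is the whole germ. The projection is therefore a local isomorphism at $s(x)$, and hence \'etale there. The local structure theorem for \'etale morphisms \cite[18.4.6]{EGA}, applied over $\Q$, provides polynomials $P,a,b\in\Q[z,y]$ and a function $t$ holomorphic near $x$ such that
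$$P(z,t(z))=0,\qquad\partial_yP(x,t(x))\neq0,\qquad b(x,t(x))\neq0,\qquad f(z)=\frac{a(z,t(z))}{b(z,t(z))}.$$
Choose a closed square $S\subset\C$ with vertices in $\Q(i)$ and with $t(x)$ in its interior. Take it so small that $b(x,\cdot)$ has no zero on $S$ and $P(x,\cdot)$ has only the zero $t(x)$. For $z$ near $x$ the same holds with $t(z)$ in place of $t(x)$, and so
$$2\pi i\,f(z)=\oint_{\partial S}\frac{a(z,y)\ \partial_yP(z,y)}{b(z,y)\ P(z,y)}\,dy .$$

By compactness we can cut $[0,1]^n$ into equal small cubes, on each of which one such formula holds. Parametrise each small cube by $[0,1]^n$, and each side of the corresponding square by $[0,1]$, using affine maps. Adding the integrands, we obtain
$$(2\pi i)^{h+1}\varpi=\int_{[0,1]^{n+1}}\frac{P_1}{Q_1}\,dx,$$
where $P_1$ and $Q_1$ have coefficients in $\Q(i)$ and $Q_1$ has no zero on the closed cube. Let $\overline Q_1$ be the polynomial with conjugate coefficients. Divide by $(2i)^{h+1}$ and take real parts. Since $\varpi$ is real, this gives
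$$\pi^{h+1}\varpi=\int_{[0,1]^{n+1}}\frac{P_0}{Q_0}\,dx,\qquad P_0={\rm Re}\big((2i)^{-h-1}P_1\overline Q_1\big),\qquad Q_0=Q_1\overline Q_1,$$
where the real part is taken coefficient by coefficient. Both $P_0$ and $Q_0$ have rational coefficients, and $Q_0>0$ on the cube.\epf

\end{document}
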